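\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The smallest gap between saddle connection directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya and Chaika proved that, on almost every translation surface, the smallest gap between directions of saddle connections of length at most $R$ is $o(R^{-2})$. We show that its true order is $R^{-4}$. On every component of every stratum in genus at least $2$, the smallest gap multiplied by $R^4$ converges in distribution to an exponential random variable. We also give an exact integral test for its almost sure lower envelope, for every ergodic $SL(2,\R)$-invariant measure not supported on a closed orbit. Finally, we prove that the bound $o(R^{-2})$ holds on every non-lattice surface.
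\end{abstract}
\maketitle

\section{Introduction}

\subsection{Nearly parallel billiard trajectories}
A polygon with angles in $\pi\mathbb Q$ has $O(R^2)$ generalized diagonals, that is, billiard trajectories from vertex to vertex, of length at most $R$. Athreya and Chaika \cite{AC} asked how close the directions of two of them can be. They showed that the smallest gap is at least a constant times $R^{-2}$ for some tables and is $o(R^{-2})$ for others, and that the second behavior is typical for translation surfaces.

If $R^2$ directions were chosen independently at random, the smallest gap would have order $R^{-4}$ and an exponential limit law. Saddle connection directions are far from independent. We will show that on a random surface their smallest gap nevertheless has this order and this law.

\subsection{Organization of the paper}
The remainder of this section states the results. Background is collected in \S\ref{sec:back}. In \S\ref{sec:pairs} we state three technical results and deduce Theorems~\ref{thm:exp} and~\ref{thm:khin} from them. They are proved in \S\ref{sec:corr}, \S\ref{sec:height} and \S\ref{sec:walls}. Individual surfaces and billiards are treated in \S\ref{sec:bill}.

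\subsection{Translation surfaces and gaps}
A \emph{translation surface} $\om$ is a compact Riemann surface of genus at least $2$ with a nonzero holomorphic $1$-form, normalized to have area $1$. A \emph{saddle connection} is a flat geodesic segment that joins two zeros and has none in its interior. Its \emph{holonomy} is the integral of the form along it, regarded as a vector in $\R^2$. The directions of the saddle connections of length at most $R$ cut the circle into arcs, called \emph{gaps}. We write $\gamma^\om(R)$ for the length of the smallest gap. The surface is a \emph{lattice surface} if its stabilizer in $G=SL(2,\R)$ is a lattice.

\subsection{The size of the smallest gap}
The main theorem of \cite{AC} says that $R^2\gamma^\om(R)\to0$ for Masur--Veech almost every $\om$, and that a positive proportion of the gaps are at most $\eps/R^2$. Our main result is the following.

\begin{Theorem}\label{thm:exp}
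Let $\mu$ be the Masur--Veech probability measure on a connected component of a stratum. There is a constant $\kappa\in(0,\infty)$ such that, for every probability measure $\mu'\ll\mu$ and every $L>0$,
\[
\lim_{R\to\infty}\mu'\big(\om: R^4\gamma^\om(R)>L\big)=e^{-\kappa L}.
\]
\end{Theorem}

The constant $\kappa$ is a weighted volume of the set of surfaces with two independent horizontal saddle connections; see \eqref{eq:kappa}. The almost sure behavior can be described for all invariant measures.

\begin{Theorem}\label{thm:khin}
Let $\mu$ be an ergodic $G$-invariant probability measure on a stratum, not supported on a closed orbit. Let $\Psi:[1,\infty)\to(0,\infty)$ be nonincreasing.
\begin{enumerate}
\item[(a)] If $\int_1^\infty\Psi(R)\,dR/R<\infty$, then for $\mu$-almost every $\om$ and all large $R$,
\[
\Psi(R)\le R^4\gamma^\om(R)\le 1/\Psi(R).
\]
\item[(b)] If $\int_1^\infty\Psi(R)\,dR/R=\infty$, then for $\mu$-almost every $\om$,
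\[
\liminf_{R\to\infty}R^4\gamma^\om(R)/\Psi(R)=0.
\]
\end{enumerate}
\end{Theorem}

Thus, almost surely, $R^4\gamma^\om(R)$ eventually lies between $(\log R)^{-1-\eps}$ and $(\log R)^{1+\eps}$, and the lower bound fails for $\eps=0$. The exponent $4$ does not hold on every non-lattice surface (\S\ref{sub:barrier}). The conclusion of \cite{AC} does, with a lower limit for the proportion.

\begin{Theorem}\label{thm:every}
If $\om$ is not a lattice surface, then $R^2\gamma^\om(R)\to0$. Moreover, for every $\eps>0$, the proportion of gaps of length at most $\eps/R^2$ has positive lower limit as $R\to\infty$.
\end{Theorem}

We do not determine the limit law for measures other than Masur--Veech measures. Nor do we determine the exact almost sure upper envelope, which Theorem~\ref{thm:exp} suggests is a multiple of $\log\log R$.

\subsection{Earlier work and method}
Using a theorem of Smillie--Weiss \cite{SW}, it is shown in \cite{AC} that $\liminf R^2\gamma^\om(R)>0$ exactly when $\om$ is a lattice surface. Theorem~\ref{thm:every} turns the vanishing lower limit into a limit.

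The closest later work is that of Chaika--Fairchild \cite{CF}. They prove an integral test for the single gap containing the horizontal direction, at scale $R^{-2}$ up to logarithms. Our deduction of Theorem~\ref{thm:khin}(b) from second moments follows the same Borel--Cantelli pattern. Athreya--Fairchild--Masur \cite{AFM} count pairs of saddle connections spanning bounded area. Fu--Sanchez \cite{FS} study joint gap distributions at scale $R^{-2}$ and show that these become exponential as the genus tends to infinity. In Theorem~\ref{thm:exp} the genus is fixed and the scale is $R^{-4}$. I know of no earlier determination of the order of $\gamma^\om(R)$ for a generic surface.

As in \cite{EMa,MS,AC}, we renormalize a thin wedge of directions by an element of $G$. A gap of size $R^{-4}$ then becomes a very small target, too small for the known mixing rates to apply directly. We instead prove that the relevant two-point densities are uniformly Lipschitz, which allows us to compute them at a much coarser scale. This gives Theorem~\ref{thm:khin}.

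For Theorem~\ref{thm:exp} we use no correlations of higher order. Each small gap persists on a thin slab in moduli space. The Kontsevich--Zorich cocycle fluctuates, so different slabs typically have very different widths, and this makes them asymptotically independent. Independence through separation of scales is familiar from lacunary sequences; see for instance \cite{RZ}. Fluctuations of the cocycle were studied by Al-Saqban--Forni \cite{AF}. We prove directly the qualitative statement that we need.

\section{The $SL(2,\R)$-action and invariant measures}\label{sec:back}

\subsection{Coordinates and measure}
By \cite{EM,EMM}, every ergodic $G$-invariant probability measure $\mu$ is the affine measure of an affine invariant submanifold $\M$, and every orbit closure is such a submanifold. In period coordinates, the cone over $\M$ is locally a finite union of spaces $V\otimes\R^2$, where $V$ is a subspace of real relative cohomology. We write $\om=(x,y)$ with $x,y\in V$. The dimension $d=\dim V$ equals $2$ exactly when $\M$ is a closed orbit, that is, the orbit of a lattice surface (see \cite{SW}). We assume throughout that $d>2$.

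Orbifold points and self-intersections lie locally in finitely many spaces $V'\otimes\R^2$ with $V'\subsetneq V$. We call the other points \emph{regular}. Functions on $\M$ are extended to the cone by scale invariance. The measure $\mu$ is the projection of $\varrho(\mathrm{area})\,m$, where $m$ is the linear measure on the cone and $\varrho\in C_c^\infty(0,\infty)$ is a fixed cutoff.

A saddle connection $\alpha$ has a \emph{class} in $V^*$, also written $\alpha$, and holonomy $(\alpha(x),\alpha(y))$. A \emph{chain} is a concatenation of saddle connections in the same direction. On a convergent sequence of surfaces, saddle connections of bounded length subconverge to chains. Let $T=\mathrm{span}(x,y)$, and let $T^\perp\subset V$ be its orthogonal for the intersection form $\langle\cdot,\cdot\rangle$.

\subsection{Norms}
Put
\[
a_R=\begin{pmatrix}R^{-1}&0\\0&R\end{pmatrix},\quad
u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad
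\bar u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
g_{R,\theta}=a_Rr_{-\theta},
\]
where $r_\theta$ is rotation by $\theta$. The spaces $V$ at $\om$ and at $g\om$ are identified by parallel transport. As in \cite{AGY}, let $\|\eta\|_\om$ be the supremum of $|\alpha(\eta)|/\mathrm{length}(\alpha)$ over the saddle connections $\alpha$ of $\om$. This norm is continuous in $\om$ and rotation invariant, and
\begin{equation}\label{eq:norm}
\|\eta\|_{g\om}\le\|g\|\,\|\eta\|_\om .
\end{equation}
It induces dual norms on $\Lambda^2V$ and $\Lambda^2V^*$, which change by a factor of at most $\|g\|^2$. Constants $C>0$ and $0<c<1$ may depend on $\mu$ and on fixed cutoffs, but never on $R$ or $\theta$.

\subsection{Short saddle connections}\label{sub:short}
We use two estimates.
\begin{enumerate}
\item[(F1)] (Dozier \cite[Theorem 1.1]{Do}; Masur--Smillie \cite{MSm} for strata.) The surfaces with two non-parallel saddle connections of lengths at most $\eps_1$ and $\eps_2$ have measure $O(\eps_1^2\eps_2^2)$.
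\item[(F2)] (Minsky--Weiss \cite[Theorem 6.3]{MW}.) Let $a>0$ be small. Suppose that no saddle connection stays shorter than $a$ along a segment of a $\bar u_s$-orbit. Then the proportion of the segment on which some saddle connection is shorter than $a^2$ is at most $Ca^c$.
\end{enumerate}

Let $N_\delta$ be the set of surfaces with two non-parallel saddle connections whose holonomies lie in $[-1,1]\times[-\delta,\delta]$. Applying a diagonal matrix and (F1) gives $\mu(N_\delta)\le C\delta^2$. If $\gamma^\om(R)\le\delta\le1$, then $g_{R,\theta}\om\in N_{R^2\delta}$ for an interval of $\theta$ of length $\delta$. Markov's inequality therefore gives
\begin{equation}\label{eq:first}
\mu\big(\gamma^\om(R)\le\delta\big)\le 2\pi\delta^{-1}\mu(N_{R^2\delta})\le CR^4\delta .
\end{equation}

\subsection{Mixing and the Kontsevich--Zorich cocycle}
Let $\mathcal S(f)=\|f\|_2+\|\partial_\theta f\|_2$, the derivative being along rotations. The spectral gap \cite{AGY,AG} and the standard estimates for matrix coefficients \cite{Ra} give
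\begin{equation}\label{eq:mix}
|\mu(f\cdot f'\circ g)-\mu(f)\mu(f')|\le C\|g\|^{-c}\,\mathcal S(f)\,\mathcal S(f').
\end{equation}
In particular $a_R$ and $u_s$ act ergodically. The next two facts concern Masur--Veech measures and are used only in \S\ref{sec:height}.
\begin{enumerate}
\item[(F3)] (Forni \cite{Fo}, Avila--Viana \cite{AV}.) The Lyapunov exponents of $a_R$ on $V$, counted with multiplicity in time $\log R$, satisfy $1=\lambda_1>\lambda_2>\max(\lambda_3,0)$.
\item[(F4)] (Eskin--Filip--Wright \cite[Theorem 1.2]{EFW}.) The algebraic hull of the $G$-cocycle on $V$ consists of all automorphisms that preserve $T$ and $\langle\cdot,\cdot\rangle$ and fix the purely relative classes. Thus this group preserves almost every fiber of any measurable $G$-invariant subbundle of a tensor construction on $V$.
\end{enumerate}

\section{Pairs of saddle connections}\label{sec:pairs}

\subsection{Boxes and visits}\label{sub:box}
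A \emph{box} is a relatively compact open subset $U$ of the regular part of $\M$ that is a finite union of open \emph{pieces} $U_l$ with disjoint closures. The closure of each piece lies in a chart and carries two saddle connections $\alpha,\beta$, which persist on it. We require that they have independent classes and lengths less than $1$, and that $\alpha(x),\beta(x)>0$.

Their slopes define a submersion $S=(s_\alpha,s_\beta):U\to\R^2$. Let $\nu$ be the measure on $\{S=0\}$ for which $\nu(f)$ is the density of $S_*(f\mu)$ at $0$. Fix cutoffs $\varphi\in C_c^\infty(U)$ and $\chi\in C_c^\infty(0,\pi)$ with values in $[0,1]$.

A \emph{visit} of $\om$ at radius $R$ is an angle $\theta_i\in(0,\pi)$ such that $z_i=g_{R,\theta_i}\om\in U$ and $s_\alpha(z_i)=0$. We set
\[
\varphi_i=\chi(\theta_i)\varphi(z_i),\qquad t_i=R^2s_\beta(z_i).
\]
On $\om$, the saddle connections $\alpha$ and $\beta$ have length less than $R$. The direction of $\alpha$ is $\theta_i$, and $R^{-4}t_i$ is the tangent of the angle from $\alpha$ to $\beta$. For almost every $\om$ no $t_i$ vanishes, and then
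\begin{equation}\label{eq:visitgap}
R^4\gamma^\om(R)\le|t_i|.
\end{equation}

Choose $\delta_0>0$ so small that for $|\theta|\le\delta_0R^{-2}$, the matrix $a_Rr_\theta a_R^{-1}$ keeps $\supp\varphi\cap U_l$ inside a fixed compact subset of $U_l$. Then distinct visits with $\varphi_i\ne0$ are at least $\delta_0R^{-2}$ apart.

\subsection{Counting visits}
Let $X(R,L)=\sum_i\varphi_i\one\{|t_i|\le L\}$.

\begin{Prop}\label{prop:second}
Suppose $\nu(\varphi)\int\chi>0$. For large $R$ and $0<L\le R$,
\[
\mu(X(R,L))\asymp L,\qquad \operatorname{Var}X(R,L)\le C(L+L^2R^{-c}).
\]
If moreover $R<R'$ and $L,L'\le1$, then
\[
\operatorname{Cov}\big(X(R,L),X(R',L')\big)\le CL'\big(R^{-c}+(R/R')^c\big).
\]
\end{Prop}

The next theorem is a Poisson law for visits.

\begin{Theorem}\label{thm:poisson}
Let $\mu$ be a Masur--Veech measure, and let $\psi$ be a smooth probability density with compact support in a chart of the regular part. For each piece let $h_l\in C_c^\infty(\R)$ take values in $[0,1]$, and put $w_i=\varphi_ih_l(t_i)$ when $z_i\in U_l$. Then
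\[
\lim_{R\to\infty}\int\prod_i(1-w_i)\,\psi\,d\mu=e^{-\Lambda},
\qquad
\Lambda=\int\chi\cdot\sum_l\int h_l\cdot\int_{U_l}\varphi\,d\nu .
\]
\end{Theorem}

\subsection{Walls}
Let $\W$ be the set of regular points that have two horizontal saddle connections of length at most $1$ with independent classes. Let $\W^*\subset\W$ be the subset on which the classes of all horizontal saddle connections span a plane and no horizontal chain has length exactly $1$.

\begin{Prop}\label{prop:walls}
The following hold.
\begin{enumerate}
\item[(a)] There is a box with $\nu\neq0$. In any box, $\nu$-almost every point is in $\W^*$.
\item[(b)] Each point of $\W^*$ has a neighborhood that is a box with one piece, together with $r>0$ and continuous functions $\ell_\pm\ge1$, with the following properties. The saddle connections with holonomy in $\Pi=[0,1]\times[-r,r]$ have length less than $1$ and slope $s_\alpha+O(|s_\beta-s_\alpha|)$. Where $\pm(s_\beta-s_\alpha)>0$, the least nonzero difference of their slopes is $|s_\beta-s_\alpha|/\ell_\pm$.
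\item[(c)] For every $\eps>0$ there is a finite measure $\nu_\eps$ on $\W^*$ such that, for every open $O\subset\M$,
\[
\limsup_{\delta\to0}\delta^{-2}\mu(N_\delta\setminus O)\le\eps+\nu_\eps(\W^*\setminus O).
\]
\end{enumerate}
\end{Prop}

In a neighborhood as in (b), put $\sigma=(\ell_++\ell_-)\nu$. This measure is obtained by restricting $(2a\delta)^{-1}\mu$ to the set where $|s_\alpha|\le a$ and the least nonzero slope difference is at most $\delta$, and letting first $\delta$ and then $a$ tend to $0$. Changing $\alpha$ changes $s_\alpha$ by $O(\delta)$ on that set. So $\sigma$ does not depend on the choice of $\alpha,\beta$, and it defines a measure on $\W^*$. We put
\begin{equation}\label{eq:kappa}
\kappa=\pi\,\sigma(\W^*).
\end{equation}
By (a), $\kappa>0$.

\subsection{Proof of Theorem~\ref{thm:khin}}
Choose a box and cutoffs with $\nu(\varphi)\int\chi>0$. The integral of $\Psi$ converges if and only if $\sum\Psi(2^n)$ does.

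Suppose that it converges, and let $2^n\le R\le2^{n+1}$. If $R^4\gamma^\om(R)<\Psi(R)$, then $\gamma^\om(2^{n+1})<2^{-4n}\Psi(2^n)$. By \eqref{eq:first} and the Borel--Cantelli lemma, this almost surely happens for only finitely many $n$.

Next put $L_n=\min(2^n,1/(16\Psi(2^n)))$. By Proposition~\ref{prop:second} and Chebyshev's inequality,
\[
\mu\big(X(2^n,L_n)=0\big)\le C(L_n^{-1}+2^{-cn}),
\]
which is summable. When $X(2^n,L_n)>0$, \eqref{eq:visitgap} gives $R^4\gamma^\om(R)\le16L_n\le1/\Psi(R)$. This proves (a).

Suppose that the integral diverges. Fix $\eps>0$, and put $L_n=\min(1,\eps\Psi(2^n))$ and $X_n=X(2^n,L_n)$. By Proposition~\ref{prop:second}, the sum $\sum_{n_0\le n\le N}X_n$ has mean $\asymp\sum L_n$ and variance $O(\sum L_n)$. Since $\sum L_n=\infty$, almost surely $\sum X_n=\infty$. So $2^{4n}\gamma^\om(2^n)\le\eps\Psi(2^n)$ infinitely often. As $\eps$ is arbitrary, (b) follows. \qed

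\subsection{Proof of Theorem~\ref{thm:exp}}
By approximation in $L^1$, we may assume that $\mu'=\psi\mu$ with $\psi$ as in Theorem~\ref{thm:poisson}. Fix $\eps>0$. By inner regularity, there is a finite disjoint union $\K=\bigsqcup\K_l$ of compact subsets of $\W^*$ with
\[
\nu_\eps(\W^*\setminus\K)<\eps,\qquad \sigma(\K)\ge\min\big(\sigma(\W^*)-\eps,\,1/\eps\big),
\]
such that each $\K_l$ lies in a neighborhood as in Proposition~\ref{prop:walls}(b) on which $\ell_\pm$ vary by a factor of at most $1+\eps$.

Inside these neighborhoods choose pieces $U_l\supset\K_l$ with disjoint closures, and put $\ell_\pm^l=\inf_{U_l}\ell_\pm$. Take an open $O\supset\K$ with closure in $U$, take $\varphi=1$ near that closure, and take $\chi=1$ on $[\eps/2,\pi-\eps/2]$.

\emph{Upper bound.} Choose $h_l$ supported in $J_l=[-L\ell_-^l,L\ell_+^l]$ with $\int h_l\ge(1-\eps)|J_l|$. Suppose that some $w_i>0$ and $t_i\neq0$. By Proposition~\ref{prop:walls}(b), $z_i$ has two saddle connections of length less than $1$ whose slopes differ by a nonzero amount at most $LR^{-2}$. Hence $R^4\gamma^\om(R)\le L$. So almost surely
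\[
\one\{R^4\gamma^\om(R)>L\}\le\prod_i(1-w_i).
\]
Applying Theorem~\ref{thm:poisson} and letting $\eps\to0$ gives $\limsup\mu'(R^4\gamma^\om(R)>L)\le e^{-\kappa L}$. Comparing this with \eqref{eq:first} for small $L$ shows that $\kappa<\infty$.

\emph{Lower bound.} Now choose $h_l=1$ on $(1+2\eps)J_l$ with $\int h_l\le(1+3\eps)|J_l|$. Then $\Lambda\le(1+3\eps)\kappa L$. Put $\delta=LR^{-4}$, and suppose that $\om$ has a gap of length at most $\delta$ starting at $\theta_0\in[0,\pi)$. Then $g_{R,\theta}\om\in N_{R^2\delta}$ for all $\theta\in[\theta_0,\theta_0+\delta]$.

Suppose that one such $\theta$ lies in $[\eps,\pi-\eps]$ and has $g_{R,\theta}\om\in O$. On this surface the two saddle connections bounding the gap have holonomy in $\Pi$. Their slopes are $O(R^{-2})$ and differ by at most $(1+o(1))LR^{-2}$. Proposition~\ref{prop:walls}(b) gives
\[
0<|s_\beta-s_\alpha|\le(1+o(1))L\ell_\pm R^{-2},\qquad s_\alpha=O(R^{-2}).
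\]
Changing $\theta$ by $O(R^{-4})$ therefore produces a visit with $w_i=1$, once $R$ is large.

By Markov's inequality and Proposition~\ref{prop:walls}(c), the $\mu'$-probability that there is such a gap but no such $\theta$ is at most
\[
C\delta^{-1}\big(\eps\,\mu(N_{R^2\delta})+\mu(N_{R^2\delta}\setminus O)\big)\le C\eps L
\]
for large $R$, with $C$ independent of $\eps$. Hence
\[
\liminf_{R\to\infty}\mu'\big(R^4\gamma^\om(R)>L\big)\ge e^{-(1+3\eps)\kappa L}-C\eps L.
\]
Letting $\eps\to0$ completes the proof. \qed

\section{Correlations of visits}\label{sec:corr}

In this section we prove Proposition~\ref{prop:second}.

\subsection{Lipschitz densities}

\begin{lemma}\label{lem:parts}
Let $\Omega$ be open in the regular part of the cone. Let $A\in C_c^\infty(\Omega)$, let $\Phi:\Omega\to\R^k$ be smooth, and let $\xi_1,\dots,\xi_k$ be locally constant vector fields on $\Omega$. Suppose that on $\supp A\cap\{|\Phi|\le2r\}$:
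\begin{itemize}
\item the $\xi$-derivatives of $\Phi$ of orders $1$ to $k+2$ are at most $C_0$, and $|\det(\xi_i\Phi_j)|\ge1/C_0$;
\item the $\xi$-derivatives of $A$ of orders $0$ to $k+1$ are at most $M$.
\end{itemize}
Then on the ball of radius $r$, the measure $\Phi_*(Am)$ has a density with $C^1$ norm at most $C(k,r,C_0)\,M\,m(\supp A)$.
\end{lemma}

\begin{proof}
Multiply $A$ by a cutoff function of $\Phi$ that equals $1$ for $|\Phi|\le r$ and is supported in $|\Phi|<2r$. Inverting the matrix $(\xi_i\Phi_j)$ gives combinations of the $\xi_i$ that lift the coordinate vector fields of $\R^k$. Each $\xi_i$ preserves $m$. Integrating by parts along the lifts therefore bounds the $L^1$ norms of the derivatives of the density of order at most $k+1$. Now use $\|f\|_\infty\le\|\partial_1\cdots\partial_kf\|_1$.
\end{proof}

Let $\rho$ be the density of $S_*(\varphi\mu)$. Below, $\iota$ is any function with $|\iota|\le1$ that is locally constant on a neighborhood of the support of the measure it multiplies.

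\begin{lemma}\label{lem:dens}
Let $g=g_{R,\theta}$ and $g'=g_{R',\theta'}$ with $1\le R\le R'$. Let $f$ be smooth and supported in a fixed compact subset of the regular part. The following hold on a fixed ball about the origin.
\begin{enumerate}
\item[(a)] The image of $\iota f\,(\varphi\circ g)\,\mu$ under $S\circ g$ has a density $\rho^f_g$ with $C^1$ norm at most $C\|f\|_{C^3}$. If $\iota=1$, then $|\rho^f_g-\mu(f)\rho|\le C\|f\|_{C^3}R^{-c}$.
\item[(b)] Let $\theta,\theta'\in\supp\chi$ and $|\theta-\theta'|\ge\delta_0R^{-2}$. The image of $(\varphi\circ g)(\varphi\circ g')\,\mu$ under $(S\circ g,S\circ g')$ has a density $\rho_{g,g'}$ with bounded $C^1$ norm, and
\[
|\rho_{g,g'}-\rho\otimes\rho|\le C\,(RR'|\theta-\theta'|)^{-c}.
\]
\item[(c)] Suppose also that $R=R'$ and $|\theta-\theta'|\ge\Delta$. If the measure in \textup{(b)} is multiplied by $\iota f$, the $C^1$ norm of the density is at most $C(\Delta,f)$.
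\end{enumerate}
\end{lemma}

\begin{proof}
On each piece choose constant vectors $\eta_1,\eta_2\in V$ dual to $\alpha,\beta$. For $\eta\in V$,
\begin{equation}\label{eq:ds}
ds_\alpha\big(\eta\otimes(c_1,c_2)\big)=\frac{\alpha(\eta)\,(c_2-s_\alpha c_1)}{\alpha(x)},
\end{equation}
and likewise for $\beta$. The group acts linearly in period coordinates. So if locally constant vector fields are bounded at each of the surfaces $\om$, $z=g\om$, $z'=g'\om$ where a cutoff or a slope is evaluated, then all the derivatives in Lemma~\ref{lem:parts} are bounded.

(a) Use the fields equal to $\eta_k\otimes e_2$ at $z$, for $k=1,2$. At $\om$ they are $\eta_k\otimes g^{-1}e_2$. This is bounded, because $|g^{-1}e_2|=R^{-1}$ and $\|\eta_k\|_\om\le CR$ by \eqref{eq:norm}. By \eqref{eq:ds}, the Jacobian matrix is diagonal with entries bounded below. So Lemma~\ref{lem:parts} applies.

(b) Put $\phi=\theta-\theta'$ and
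\[
b=g'g^{-1}=\begin{pmatrix}(R/R')\cos\phi&-(RR')^{-1}\sin\phi\\ RR'\sin\phi&(R'/R)\cos\phi\end{pmatrix}.
\]
The hypothesis gives $\|b\|\le C|b_{21}|$. Let $\eta_k$ and $\eta_k'$ be the dual vectors at $z$ and $z'$. Use four fields $\xi_1,\xi_2,\xi_1',\xi_2'$, whose values at $z$ and $z'$ are
\[
\begin{array}{c|cc}
 &\text{at }z&\text{at }z'\\ \hline
\xi_k&\eta_k\otimes(b_{22}/b_{21},\,-1)&b_{21}^{-1}\,\eta_k\otimes e_1\\
\xi_k'&b_{21}^{-1}\,\eta_k'\otimes e_1&\eta_k'\otimes(b_{11}/b_{21},\,1).
\end{array}
\]
All entries are bounded, by \eqref{eq:norm}. Let $\Phi=(S(z),S(z'))$. By \eqref{eq:ds}, the Jacobian matrix is within $O(|\Phi|)$ of a diagonal matrix with entries bounded away from $0$. So Lemma~\ref{lem:parts} applies on a fixed ball.

(c) At $\om$ these fields are $b_{21}^{-1}\eta_k\otimes g'^{-1}e_1$ and $b_{21}^{-1}\eta'_k\otimes g^{-1}e_1$. Their norms are $O(R^2/|b_{21}|)=O(1/\Delta)$, so the same argument applies.

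It remains to prove the two comparisons with $\rho$. In (b), test both densities against a product of two smooth bumps of integral $1$ and width $r$. The Lipschitz bound shows that the tests are within $Cr$ of the values of the densities. By \eqref{eq:mix}, the tests differ by at most $Cr^{-6}\|b\|^{-c}$. Take $r$ to be a small negative power of $\|b\|$. The comparison in (a) is proved in the same way.
\end{proof}

\subsection{Moments}
At a visit, $\partial_\theta\, s_\alpha(g_{R,\theta}\om)=-R^2$. Approximate the sum over visits by an integral over $\theta$ against a narrow bump in $s_\alpha$. The factor $R^2$ cancels against $ds_\beta=R^{-2}dt$, and we obtain
\begin{equation}\label{eq:one}
\int f\sum_i\varphi_ih(t_i)\,d\mu=\iint\chi(\theta)\,h(t)\,\rho^f_{g_{R,\theta}}(0,R^{-2}t)\,dt\,d\theta .
\end{equation}
For $f=1$ this holds with $\rho$ in place of $\rho_g^f$. In the same way, sum $\varphi_i\varphi'_jh(t_i)h'(t'_j)$ over the pairs of visits at radii $R$ and $R'$ with $|\theta_i-\theta_j'|\ge\delta_0R^{-2}$. The mean of this sum is
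\begin{equation}\label{eq:two}
\int\chi(\theta)\chi(\theta')\,h(t)h'(t')\,\rho_{g,g'}(0,R^{-2}t,0,R'^{-2}t')\,dt\,dt'\,d\theta\,d\theta',
\end{equation}
the integral being over $|\theta-\theta'|\ge\delta_0R^{-2}$. Both formulas remain valid with weights $\iota$, and with further restrictions on the angles.

\subsection{Proof of Proposition~\ref{prop:second}}
Write $X=X(R,L)$ and $X'=X(R',L')$. Since $\rho(0)=\nu(\varphi)>0$, \eqref{eq:one} gives $\mu(X)\asymp L$. By \eqref{eq:two} and Lemma~\ref{lem:dens}(b), the pairs with $|\theta_i-\theta'_j|\ge\delta_0R^{-2}$ contribute at most
\[
\mu(X)\mu(X')+CLL'R^{-c}
\]
to $\mu(XX')$. If $X=X'$, the only other pairs are diagonal, and they contribute at most $\mu(X)$. This proves the variance bound.

Now let $R<R'$ and $L,L'\le1$. A visit $\theta'_j$ is within $\delta_0R^{-2}$ of at most two visits counted by $X$. If there is one, then $g_{R,\theta_j'}\om$ lies in a fixed compact subset of $U$ and satisfies $|s_\beta-s_\alpha|\le2R^{-2}$. For $R^{-2}\le r\le1$, the indicator of this condition is bounded by a smooth $f\geq0$ with $\mu(f)\le Cr$ and $\|f\|_{C^3}\le Cr^{-3}$.

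We have $g_{R',\theta}=a_{R'/R}\,g_{R,\theta}$. So the argument giving \eqref{eq:one}, together with Lemma~\ref{lem:dens}(a) for $a_{R'/R}$, bounds the contribution of the close pairs by
\[
CL'\big(r+r^{-3}(R/R')^c\big).
\]
Take $r=\max(R^{-2},(R/R')^{c/4})$. \qed

\section{Heights and the Poisson law}\label{sec:height}

In this section $\mu$ is a Masur--Veech measure, and we prove Theorem~\ref{thm:poisson}. Let $B$ be a relatively compact chart containing $\supp\psi$, and fix a Euclidean norm $|\cdot|$ on $V$ over $B$. For $\om\in B$ with $g_{R,\theta}\om\in U$, transport the classes $\alpha,\beta$ back to $\om$ and define the \emph{height}
\[
H(\om,\theta)=|\alpha\wedge\beta|.
\]
It is locally constant. The slab on which a visit has bounded $t_i$ will turn out to have width about $(R^2H)^{-1}$. We first show that heights spread over many scales.

\begin{Prop}\label{prop:spread}
For each $n$ there are intervals $I_1,\dots,I_n$, depending on $R$, such that $\min I_1\to\infty$, $\min I_{k+1}/\max I_k\to\infty$, and the following hold.
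\begin{enumerate}
\item[(a)] The set of $(\om,\theta)$ for which $H$ is defined but lies in no $I_k$ has measure tending to $0$.
\item[(b)] For every $f\in C_c^\infty(U)$ and every $k$,
\[
\int\chi(\theta)f(g_{R,\theta}\om)\one\{H(\om,\theta)\in I_k\}\,d\theta\longrightarrow\frac{\mu(f)}{n}\int\chi\qquad\text{in }L^2(B,\mu).
\]
\end{enumerate}
\end{Prop}

\subsection{Fluctuations of the cocycle}
Put
\[
\tau_R(\om)=\log\sup_{0\ne v\in\Lambda^2V}\frac{\|v\|_{a_R\om}}{\|v\|_\om}.
\]
By (F3), the top exponent $\lambda=1+\lambda_2\in(1,2)$ on $\Lambda^2V$ is simple. Its Oseledets line $\cL(\om)$ is spanned by $x\wedge\eta$, where $\eta\in T^\perp$ is not purely relative. This line consists of the vectors contracted fastest by $a_R^{-1}$. Since $a_R^{-1}u_sa_R\to1$, it is invariant under the group $P$ generated by the $a_R$ and the $u_s$. So
\[
\tau'(g,\om)=\log\big(\|v\|_{g\om}/\|v\|_\om\big),\qquad 0\ne v\in\cL(\om),
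\]
is a real cocycle over $P$.

When the top exponent is simple, any vector with that exponent grows like the operator norm up to a bounded factor. Indeed, together with the slower hyperplane it spans the whole space. In particular, for almost every $\om$, the difference $\tau_R(\om)-\tau'(a_R,\om)$ stays bounded as $R\to\infty$.

\begin{lemma}\label{lem:anti}
For every $M$, we have $\sup_{q\in\R}\mu(|\tau_R-q|\le M)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We first show that $\tau'(u_s,\cdot)$ is not a measurable coboundary for the flow $u_s$. Suppose that it is. Then there is a measurable choice of nonzero $v(\om)\in\cL(\om)$, defined up to sign, with $v(u_s\om)=\pm v(\om)$.

The absolute value of the ratio of $v(a_R\om)$ to $v(\om)$ is $u_s$-invariant, hence almost everywhere constant. It is multiplicative in $R$, so it is a power of $R$. Poincar\'e recurrence identifies the exponent, and we get $v(a_R\om)=\pm R^{-\lambda}v(\om)$.

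Extend $\langle\cdot,\cdot\rangle$ to $\Lambda^2V$. Since $r_{\pi/2}a_R=a_R^{-1}r_{\pi/2}$, the function $\langle v(\om),v(r_{\pi/2}\om)\rangle^2$ is $a_R$-invariant. It is therefore a constant $J$. The line $\cL(r_{\pi/2}\om)$ is the Oseledets line of exponent $-\lambda$ at $\om$. Oseledets lines of $V$ with opposite nonzero exponents pair nontrivially, so $J>0$.

For $s>0$ we can write $\bar u_{-s}=u_p\,a_{1/s}\,r_{\pi/2}\,u_{p'}$ for some $p,p'$. It follows that for all $s\ne s'$ and almost every $\om$,
\[
\langle v(\bar u_s\om),v(\bar u_{s'}\om)\rangle^2=J\,|s-s'|^{2\lambda}.
\]
As a kernel in $(s,s')$, the left side has rank at most $(\dim\Lambda^2V)^2$. But $2<2\lambda<4$, so the function $|s-\cdot|^{2\lambda}$ fails to be smooth exactly at $s$. These functions are therefore linearly independent, and the right side has nonsingular finite submatrices of every size. This is a contradiction.

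For $\vartheta\in\R$, define a unitary representation of $P$ on $L^2(\mu)$ by
\[
\pi_\vartheta(g^{-1})f(\om)=e^{i\vartheta\tau'(g,\om)}f(g\om).
\]
By ergodicity, it has a nonzero $u_s$-invariant vector exactly when $e^{i\vartheta\tau'(u_s,\cdot)}$ is a circle-valued coboundary. The set of such $\vartheta$ is a Borel subgroup of $\R$. The Moore--Schmidt theorem \cite{MoS} states that a real cocycle is a coboundary if its composition with every character is one. So this subgroup is proper, and hence has measure zero.

Since $a_R^{-1}u_sa_R\to1$, every weak limit point of $\pi_\vartheta(a_R)1$ is $u_s$-invariant. Therefore
\[
\int e^{i\vartheta\tau'(a_R,\om)}\,d\mu(\om)\to0\qquad\text{for almost every }\vartheta.
\]
Majorize $\one_{[-M,M]}$ by an integrable function whose Fourier transform has compact support, and use dominated convergence. This proves the lemma for $\tau'(a_R,\cdot)$, and hence for $\tau_R$.
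\end{proof}

\begin{lemma}\label{lem:generic}
For almost every $z\in U$, the difference
\[
\log\|\alpha\wedge\beta\|_{a_R^{-1}z}-\tau_R(a_R^{-1}z)
\]
stays bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
By duality, $\tau_R(a_R^{-1}z)$ is the logarithm of the operator norm of $a_R^{-1}$ on $\Lambda^2V^*$ at $z$. The top exponent of this action is simple, and the slower hyperplane is the annihilator of $\cL(z)$. So it suffices to show that $\alpha\wedge\beta$ does not annihilate $\cL(z)$.

Let $\mathcal N(z)$ be the largest rational subspace of $\Lambda^2V^*$ that annihilates $\cL(z)$. The group $G$ acts on the space of pairs consisting of a surface and a rational subspace, and it preserves the product of $\mu$ with counting measure. The graph of $\mathcal N$ has measure $1$ and is $a_R$-invariant. By Mautner's phenomenon it is $G$-invariant.

By (F4), $\mathcal N(z)$ then annihilates the orbit of $x\wedge\eta$ under the algebraic hull. This orbit spans $T\wedge T^\perp$. Suppose that $\alpha\wedge\beta\in\mathcal N(z)$. Outside a null set, $\alpha$ and $\beta$ are independent on $T$, and so both vanish on $T^\perp$. Then $\alpha$ is the intersection pairing with a fixed nonzero absolute class, and this class lies in the image of $T$. In genus at least $2$, that happens only on a null set.
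\end{proof}

\subsection{Proof of Proposition~\ref{prop:spread}}
By Lemma~\ref{lem:anti}, we can choose $M_R\to\infty$ so slowly that $\sup_q\mu(|\tau_R-q|\le2M_R)\to0$. For $0<k<n$ let $q_k$ be a $k/n$-quantile of $\tau_R$, and put $q_0=0$ and $q_n=\infty$. Define $I_k$ by
\[
\log I_k=[q_{k-1}+M_R,\;q_k-M_R].
\]
Let $F=F_{k,R}$ be the composition of $\tau_R$ with an $M_R^{-1}$-Lipschitz function that takes values in $[0,1]$, equals $1$ on $\log I_k$, and vanishes outside $[q_{k-1},q_k]$. Since $\tau_R\to\infty$ almost everywhere, $\mu(F)\to1/n$.

By Lemma~\ref{lem:generic}, $\log H(\om,\theta)-\tau_R(r_{-\theta}\om)$ is bounded in probability where it is defined. This proves (a). It also allows us to replace $\one\{H\in I_k\}$ by $F(r_{-\theta}\om)$ in (b).

Write $\mathcal Af=\int\chi(\theta)\,f\circ r_{-\theta}\,d\theta$, and put $F_0=F-\mu(F)$ and $f_0=f-\mu(f)$. It remains to show that
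\[
\mathcal AF_0\to0\qquad\text{and}\qquad\mathcal A(F\cdot f_0\circ a_R)\to0\qquad\text{in }L^2(\mu).
\]
By \eqref{eq:norm}, for each fixed $j$, both $F\circ a_{2^j}-F$ and $F\circ r_{2^j/R^2}-F$ tend to $0$ uniformly.

For the first limit, let $F_1=\mathcal A^*\mathcal AF_0$. It has mean zero, and $\mathcal S(F_1)\le C$. For fixed $N$, \eqref{eq:mix} gives
\[
\|\mathcal AF_0\|_2^2=\mu(F_0F_1)=\mu\Big(F_0\cdot\frac1N\sum_{j=1}^NF_1\circ a_{2^j}\Big)+o(1)\le CN^{-1/2}+o(1).
\]
For the second limit, shift $\theta$ by $2^jR^{-2}$ and average over $j$. Up to $o(1)$, this replaces $f_0\circ a_R$ by
\[
\frac1N\sum_{j=1}^Nf_0\circ(a_Rr_{2^j/R^2}).
\]
By \eqref{eq:mix}, this function has $L^2$ norm at most $CN^{-1/2}$ for large $R$. Let $N\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:poisson}}
Write $\E$ for integration against $\psi\mu$, put $H_i=H(\om,\theta_i)$, and write $h$ for the function $h_l$ of the piece in question. Fix $n\ge\Lambda$. For $K\ge1$ put
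\[
w_i^K=\varphi_i\,K^{-1}h(t_i/K),\qquad X_k^K=\sum_{H_i\in I_k}w_i^K,\qquad P_k=\prod_{H_i\in I_1\cup\dots\cup I_k}(1-w_i),
\]
with $P_0=1$. Thus $X_k^K$ comes from thickening the slabs of the $k$th group by a factor $K$ and dividing their weights by $K$. We will show that $X_k^K$ is nearly constant, and that the wider slabs in $P_{k-1}$ do not detect the thickening.

\medskip\noindent\emph{Step 1: moments within a group.} We claim that, for fixed $K$,
\begin{equation}\label{eq:group}
\E X_k^K\to\frac\Lambda n,\qquad
\limsup_{R\to\infty}\;\E\sum_{\substack{i\ne j\\H_i,H_j\in I_k}}w_i^Kw_j^K\le\frac{\Lambda^2}{n^2}.
\end{equation}
Let $\zeta_r\ge0$ be a smooth bump on $\R^2$ with integral $1$, supported within $r$ of the origin. Let $Z$ be the integral in Proposition~\ref{prop:spread}(b) for the function $f=\varphi\,\zeta_r(S)\int h$. Then $Z$ converges in $L^2$ to a constant $\Lambda/n+O(r)$.

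The height and the piece are locally constant, so they can be included in $\iota$. By \eqref{eq:one} and Lemma~\ref{lem:dens}(a), $\E X_k^K$ and $\E Z$ are averages near the origin of the same Lipschitz densities. They therefore differ by $O(r)+o(1)$, which proves the first assertion. The same comparison and Proposition~\ref{prop:spread}(a) show that the visits with height in no $I_k$ have expected total weight $o(1)$.

By \eqref{eq:two} and Lemma~\ref{lem:dens}(c), the pairs with $|\theta_i-\theta_j|\ge\Delta$ contribute at most $\E Z^2+O_\Delta(r)+o(1)$. By Lemma~\ref{lem:dens}(b), the remaining pairs contribute $O(\Delta)$; here we drop the condition on heights and bound $\psi$ by its supremum. Let $R\to\infty$, then $r\to0$, then $\Delta\to0$. This proves \eqref{eq:group}. Since $w_i^K\le1/K$, it follows that
\begin{equation}\label{eq:conc}
\limsup_{R\to\infty}\E\big(X_k^K-\Lambda/n\big)^2\le\Lambda/K.
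\end{equation}

\medskip\noindent\emph{Step 2: thickening.} We claim that, for fixed $K$,
\begin{equation}\label{eq:thick}
\E\big[P_{k-1}(X_k^1-X_k^K)\big]\to0.
\end{equation}
Constants in this step may depend on $K$. We work in the cone over $B$, on the support of $\varrho(\mathrm{area})$. A visit continues to nearby surfaces, with $\theta_i$ the direction of $\alpha$. It continues over an open set on which the classes $\alpha,\beta$ are constant, and $\varphi_i$ extends smoothly by zero outside this set.

Let $\vv,\ww$ be the holonomies of $\alpha,\beta$ on $\om$. Put $Q=\det(\vv,\ww)$ and $D=\vv\cdot\ww/R^2$, so that
\[
t_i=R^2Q/D.
\]
Consider visits with $z_i\in\supp\varphi$, $|t_i|\le C$ and $H_i\ge1$. We have $|\vv|,|\ww|\asymp R$, and $|\alpha|,|\beta|\le CR$ by the definition of $\|\cdot\|_\om$. So $D\asymp1$, and its first two derivatives are bounded.

The quadratic form $Q$ is the pairing of $\alpha\wedge\beta$ with $x\wedge y$, so $|\nabla Q|,|\nabla^2Q|\le CH_i$. For a lower bound, put $e=x\cos\theta_i+y\sin\theta_i$. The covector $\alpha(e)\beta-\beta(e)\alpha$ is a partial differential of $Q$. Its wedge product with $\alpha$ is $|\vv|\,\alpha\wedge\beta$, so its norm is at least $cH_i$. Hence
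\[
|\nabla t_i|\asymp R^2H_i,\qquad|\nabla^2t_i|\le CR^2H_i .
\]
The vector field $\xi_i=\nabla t_i/|\nabla t_i|^2$ therefore satisfies
\[
\xi_it_i=1,\qquad|\xi_i|+|\operatorname{div}\xi_i|\le C(R^2H_i)^{-1}.
\]
Also $|\nabla\theta_i|\le C$, and by \eqref{eq:norm} the map $(\om,\theta)\mapsto g_{R,\theta}\om$ has derivative $O(R^2)$. Thus $|\nabla\varphi_i|\le CR^2$ and $|\nabla w_i|\le CR^2H_i$.

Let $Y$ count the visits with $\theta_i\in\supp\chi$, $z_i\in\supp\varphi$ and $|t_i|\le C$. By \eqref{eq:one}, \eqref{eq:two} and Lemma~\ref{lem:dens}(b), applied with larger cutoffs, $\mu(Y^2)\le C$. With the convention $\max I_0=1$,
\[
|\nabla P_{k-1}|\le CR^2\,Y\max I_{k-1}.
\]
The function $h(t)-K^{-1}h(t/K)$ has integral zero, so it is the derivative of some $\tilde h\in C_c^\infty(\R)$. Integrating by parts, the contribution of one visit to \eqref{eq:thick} is
\[
\int\psi\varrho\,P_{k-1}\varphi_i\,\tilde h'(t_i)\,dm=-\int\tilde h(t_i)\operatorname{div}\big(\psi\varrho\,P_{k-1}\varphi_i\,\xi_i\big)\,dm .
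\]
Summing over the visits with $H_i\in I_k$, we bound the absolute value in \eqref{eq:thick} by
\[
C\,\frac{\max I_{k-1}}{\min I_k}\,\mu\big(Y(1+Y)\big),
\]
which tends to $0$.

\medskip\noindent\emph{Step 3: conclusion.} We have
\[
\big|P_k-P_{k-1}(1-X_k^1)\big|\le\sum_{\substack{i\neq j\\H_i,H_j\in I_k}}w_iw_j .
\]
Combine this with \eqref{eq:group}, \eqref{eq:conc} and \eqref{eq:thick}, and let $K\to\infty$. The result is
\[
\limsup_{R\to\infty}\big|\E P_k-(1-\Lambda/n)\,\E P_{k-1}\big|\le\Lambda^2/n^2 .
\]
The visits omitted from $P_n$ have expected total weight $o(1)$. Therefore
\[
\limsup_{R\to\infty}\Big|\E\prod_i(1-w_i)-(1-\Lambda/n)^n\Big|\le\Lambda^2/n .
\]
Let $n\to\infty$. \qed

\section{Walls and measure bounds}\label{sec:walls}

In this section we prove Proposition~\ref{prop:walls}, for any $\M$ with $d>2$.

\subsection{Collapsing a cylinder}

\begin{lemma}\label{lem:collapse}
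The manifold $\M$ contains surfaces with cylinders of arbitrarily small area, and $\W\neq\emptyset$.
\end{lemma}

\begin{proof}
Take a regular point $z=(x,y)$, a nonzero $\eta\in T^\perp$, and a saddle connection $\alpha$ with $\alpha(\eta)\ne0$. After a rotation, $\alpha(x)>0$. For small $t_0$, the surfaces $z_t=(x,y+t\eta)$, $0\le t\le t_0$, are regular and have area $1$, and $\alpha$ persists on them. Its slope sweeps out an interval.

By \cite{KMS}, some interior point $s$ of this interval is a uniquely ergodic slope on $z$ with no saddle connections. Cylinder directions are dense \cite{Ma1}, so $z$ has cylinders whose slopes tend to $s$. Their core curves $\beta_n$ equidistribute. Hence $\beta_n$ crosses $\alpha$ for large $n$, and
\[
\beta_n(\eta)/\beta_n(x)\to\pm\langle\eta,y-sx\rangle=0 .
\]
So for large $n$, the order of the slopes of $\alpha$ and $\beta_n$ at time $t_0$ is opposite to their order at time $0$. While the cylinder exists, this order is determined by the sign of the intersection number of $\beta_n$ with $\alpha$, which is constant and nonzero. The cylinder therefore ceases to exist at some first time $t_1\le t_0$. Its height, and hence its area, tends to $0$ as $t\to t_1$.

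Along a sequence $t\to t_1$, choose saddle connections of bounded length that cross the cylinder and have a constant class. This class is independent of $\beta_n$. On $z_{t_1}$ both classes are represented by chains, and these chains are parallel. So $z_{t_1}$ has two parallel saddle connections with independent classes. An element of $G$ makes them horizontal and short.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:walls}}
(a) Lemma~\ref{lem:collapse} gives a box meeting $\{S=0\}$. Now consider any local submanifold $\{\alpha(y)=\beta(y)=0\}$ with $\alpha,\beta$ independent. Each of the following conditions defines a null subset of it:
\begin{itemize}
\item the point is not regular;
\item a given class outside $\mathrm{span}(\alpha,\beta)$ vanishes on $y$;
\item a given class takes the value $1$ on $x$.
\end{itemize}
There are countably many classes, so (a) follows.

(b) Let $z_0\in\W^*$, and let $\alpha,\beta$ be independent horizontal saddle connections on it of length less than $1$. Choose $r$ so small that every saddle connection of $z_0$ with holonomy in $\Pi$ is horizontal. By compactness, on nearby surfaces every saddle connection with holonomy in $\Pi$ has the class of a horizontal chain of $z_0$ of length less than $1$.

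These classes form a finite subset of $\mathrm{span}(\alpha,\beta)$. On a small neighborhood $U$, their holonomies have length less than $1$ and lie in the interior of $\Pi$. For two such classes $\alpha'=p\alpha+q\beta$ and $\beta'=p'\alpha+q'\beta$,
\begin{equation}\label{eq:slopes}
s_{\beta'}-s_{\alpha'}=(pq'-qp')\,\frac{\alpha(x)\beta(x)}{\alpha'(x)\beta'(x)}\,(s_\beta-s_\alpha).
\end{equation}

Choose $U$ so that the two sets $U^\pm=\{\pm(s_\beta-s_\alpha)>0\}$ are connected. Along a path in $U^\pm$, a saddle connection with holonomy in $\Pi$ can disappear only by converging to a chain with at least two segments. These segments have holonomy in $\Pi$, so by \eqref{eq:slopes} their classes are proportional. The chain then remains a geodesic on all nearby surfaces. By uniqueness of geodesics in a homotopy class, it is not a limit of single saddle connections.

Thus the set of classes of saddle connections with holonomy in $\Pi$ is constant on each of $U^+$ and $U^-$. It contains $\alpha$ and $\beta$. Now (b) follows from \eqref{eq:slopes}.

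(c) We first bound the part of $N_\delta$ outside a compact set. Let $N'$ be defined like $N_\delta$, but with the rectangle $[-2,2]\times[-\delta,\delta]$. Then $\mu(N')\le C\delta^2$, and $\bar u_{-s}N_\delta\subset N'$ for $0\le s\le1/\delta$.

Suppose that a saddle connection of $z\in N'$ stays shorter than $a$ on $\bar u_sz$ for all these $s$. Its holonomy then lies in $[-a,a]\times[-2a\delta,2a\delta]$, and it is not parallel to one of the two saddle connections defining $N'$. By (F1), such $z$ have measure $O(a^2\delta^2)$. For the other $z\in N'$ we apply (F2). Averaging over $s$ gives
\[
\mu(N_\delta\setminus\K)\le Ca^c\delta^2,
\]
where $\K$ is the compact set of surfaces with no saddle connection shorter than $a^2$. Choose $a$ with $Ca^c\le\eps$.

Cover $\K$ by finitely many charts. In each, only finitely many classes occur as saddle connections of bounded length. So $N_\delta\cap\K$ is contained in a fixed finite union of tubes $\{|\alpha(y)|,|\beta(y)|\le\delta\}$ with $\alpha,\beta$ independent. On each tube, $\delta^{-2}\mu$ converges to a smooth measure on the core. Let $\nu_\eps$ be the sum of these limits.

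The closures $\overline{N_\delta}$ decrease to a set $N_0$ whose regular points lie in $\W$. Since $\K\setminus O$ is closed,
\[
\limsup_{\delta\to0}\delta^{-2}\mu(N_\delta\cap\K\setminus O)\le\nu_\eps(N_0\setminus O).
\]
By the proof of (a), $\nu_\eps(N_0\setminus\W^*)=0$. Restricting $\nu_\eps$ to $\W^*$ finishes the proof. \qed

\section{Individual surfaces and billiards}\label{sec:bill}

\subsection{Proof of Theorem~\ref{thm:every}}
The saddle connections that wind around a cylinder of small area are nearly parallel at every length. This is related to the thin neck construction of \cite{AC}. We need many such cylinders at every scale.

Let $\M$ be the orbit closure of $\om$, so that $d>2$, and fix $\eps>0$. By Lemma~\ref{lem:collapse}, the surfaces with a cylinder of area less than $\eps$ and circumference in $(1,2)$ form a nonempty open subset of $\M$. Choose a nonzero, rotation invariant, continuous $f:\M\to[0,1]$ with compact support in this set. Let $A_Rf(z)$ be the average of $f(g_{R,\theta}z)$ over $\theta\in[0,2\pi)$. We use two results of Eskin--Mirzakhani--Mohammadi.
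\begin{itemize}
\item By \cite[Theorem 2.7]{EMM}, there is a finite union $\mathcal N$ of proper affine invariant submanifolds of $\M$ with the following property. For each compact $\K\subset\M\setminus\mathcal N$ there is $t_0$ such that $t_0^{-1}\int_0^{t_0}A_{e^t}f\,dt\ge\mu(f)/2$ on $\K$.
\item By \cite[Proposition 2.13]{EMM} and Markov's inequality, since $\om\notin\mathcal N$, there is a compact $\K\subset\M\setminus\mathcal N$ that contains $g_{R,\theta}\om$ for at least half of the $\theta$, for all large $R$.
\end{itemize}
For $R\ge e^t$, the function $A_RA_{e^t}f$ is an average of the functions $A_{R'}f$ with $Re^{-t}\le R'\le Re^t$. It follows that for every large $R$ there is $R'\in[R/C,R/10]$ with $A_{R'}f(\om)\ge\mu(f)/4$.

So for a set of $\theta$ of measure at least $c$, the surface $\om$ has a cylinder of area less than $\eps$ whose core holonomy $\vv$ satisfies $|g_{R',\theta}\vv|<2$. Then $|\vv|\le R/5$, and $\theta$ is within $C/(R'|\vv|)$ of the direction of $\pm\vv$. By Masur's quadratic upper bound \cite{Ma2}, the cylinders with $|\vv|\le aR'$ account for a set of $\theta$ of measure $O(a)$. We discard them, with $a$ a small constant.

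The saddle connections crossing a remaining cylinder include a family with holonomies $\ww+k\vv$, $k\in\Z$, where $0<|\det(\vv,\ww)|<\eps$. Two consecutive members have lengths in $[R/2,R]$. The angle between them is nonzero and at most $7\eps/R^2$, and their directions are within $C/R^2$ of that of $\pm\vv$.

Thus a set of $\theta$ of measure at least $c$ lies within $C/R^2$ of the gaps of length at most $7\eps/R^2$. There are therefore at least $cR^2$ such gaps, while the total number of gaps is $O(R^2)$. Since $\eps$ is arbitrary, both assertions follow. \qed

\subsection{Rational polygons}\label{sub:barrier}
Saddle connections on the unfolding of a rational polygon project to unions of generalized diagonals. Only boundedly many gaps meet a mirror direction. So Theorem~\ref{thm:every} shows that the smallest gap between directions of generalized diagonals is $o(R^{-2})$ for every rational polygon whose unfolding is not a lattice surface.

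The exponent $4$ can fail for such polygons. Consider the unit square with the barrier $\{1/2\}\times[0,a]$, where $a\in(0,1)$ is irrational. Its unfolding is not a lattice surface \cite{AC}. Before normalizing the area, all holonomies lie in $\Z\times(\Z+\{0,\pm2a\})$. Two holonomies of length at most $R$ therefore have determinant $p+2qa$, with $p,q\in\Z$ and $|q|\le2R$. If $a$ is badly approximable, a nonzero determinant has absolute value at least $c/R$, and hence $\gamma^\om(R)\ge cR^{-3}$.

\end{document}
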